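\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}

\newcommand{\defn}[1]{\emph{\textbf{#1}}}
\newcommand{\myparagraph}[1]{\smallskip\noindent{\bf #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Sorting on the Asymmetric PRAM:\\ Optimal Depth and the Need for Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the Asymmetric PRAM a write costs $\omega$ and any other instruction
costs~1. Blelloch, Fineman, Gibbons, Gu and Shun showed how to sort in this
model with $O(n\log n)$ reads, $O(n)$ writes and $O(\omega\log n)$ depth,
using randomization and concurrent writes, and asked whether both can be
avoided. First, we show that with these numbers of reads and writes the
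optimal depth is
\[
\Theta\left(\log n+\frac{\omega\log n}{\log(\omega+\log n)}+\omega\log\log n\right)
\]
for all $2\le\omega\le n$. Next, we answer their question in the negative.
A deterministic comparison sort with $O(n)$ writes and $n\log^{O(1)}n$ reads
needs depth $\Omega(\log^2 n/\log\log n)$, even with concurrent writes.
Finally, we give a deterministic exclusive-write mergesort showing that this
bound is tight up to a factor of $\log^\varepsilon n$ when $\omega\le\log n$.
When $\omega\ge\log^{1+\varepsilon}n$, the mergesort has $O(n)$ writes,
optimal work and optimal depth $O(\omega\log n/\log\omega)$.
\end{abstract}

\section{Introduction}

Several non-volatile memory technologies are much more expensive to write
than to read. To study parallel algorithms for such memories, Blelloch,
Fineman, Gibbons, Gu and Shun~\cite{BFGGS15} introduced the Asymmetric PRAM,
which charges $\omega$ for a write, in both work and depth. Their Theorem~3.2
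sorts $n$ records on the CRCW version of this machine with $O(n\log n)$
reads, $O(n)$ writes and $O(\omega\log n)$ depth with high
probability.\footnote{Here \emph{with high probability (w.h.p.)} means that
for every constant $c$ the failure probability is at most $n^{-c}$ once $n$
is large enough.}

The numbers of reads and writes in this theorem are optimal, but two
questions remain. The depth amounts to paying for a write in every step of a
logarithmic-time algorithm, and one may hope to pay less. Also, the algorithm
uses randomization and concurrent writes, and its authors pose the problem of
matching its bounds without them. We find the optimal depth, and we prove
that randomization cannot be removed.

\myparagraph{Related Work}
Cole's mergesort~\cite{Cole88} is deterministic and takes $O(\log n)$ steps,
but it makes $\Theta(n\log n)$ writes. Sajith, Panda and Senko~\cite{SPS26}
recently gave another algorithm with $n$ processors and $O(\log n)$ steps,
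without considering write costs. If only comparisons are counted,
randomization does not improve the asymptotic time to sort on $p$
processors~\cite{AA88}. With polynomially many processors, an ordinary CRCW
PRAM needs $\Omega(\log n/\log\log n)$ steps to sort~\cite{BH89}, and
randomized algorithms attain this with a polylogarithmic
overhead in work~\cite{RR89,HR92}.

For asymmetric costs, lower bounds are known for simulating sorting
networks~\cite{BFGGS16} and for external memory~\cite{JS17}. They do not
constrain the depth of a general comparison sort. Blelloch, Gu, Shun and
Sun~\cite{BGSS18} gave a simpler randomized sort with linear writes and
$O(\log^2 n)$ depth, using priority writes, in the Asymmetric Nested-Parallel
model~\cite{BBFGGMS16}. (In that model a fork passes values to a task without
a write, and we do not claim our lower bounds for it.) We know of no earlier
improvement on the depth in~\cite{BFGGS15}, and of no earlier answer to the
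question about determinism.

\myparagraph{Our Results}
Let
\[
\Delta=\log n+\frac{\omega\log n}{\log(\omega+\log n)}+\omega\log\log n .
\]
We first give a randomized sample sort with $O(n\log n)$ reads, $O(n)$ writes
and $O(\Delta)$ depth (Theorem~\ref{thm:upper}). We then show that every
randomized algorithm with these numbers of reads and writes has depth
$\Omega(\Delta)$ (Theorem~\ref{thm:lower}). The bound $\Delta$ is
$o(\omega\log n)$ whenever $\omega\to\infty$. For $\omega=O(\log\log n)$ it
is $O(\log n)$, so the write cost disappears from the depth.

Next, we prove a trade-off for deterministic algorithms
(Theorem~\ref{thm:tradeoff}). With $n\log^{O(1)}n$ processors and
polylogarithmic depth $T$, the number $W$ of writes satisfies
\[
W\cdot(T+\log n)=\Omega\left(\frac{n\log^2 n}{\log\log n}\right).
\]
Hence the bounds of~\cite{BFGGS15} cannot be met deterministically for any
$\omega=o(\log n/\log\log n)$. At logarithmic depth, a deterministic
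algorithm can save at most a factor of $O(\log\log n)$ over the writes of
Cole's mergesort. The proof allows unlimited local memory, arbitrarily long
words and free reads.

Finally, we give a deterministic mergesort for the CREW PRAM
(Theorem~\ref{thm:merge}). For constant $\omega$ it comes within a factor of
$(\log\log n)^{O(1)}$ of the trade-off. For $\omega\ge\log^{1+\varepsilon}n$
it has $O(n)$ writes, $O(\omega n)$ work and $O(\omega\log n/\log\omega)$
depth, all of which are optimal even among randomized CRCW algorithms. In
that range it makes more than $O(n\log n)$ reads, but their cost is absorbed
by the cost of writing the output.

\section{Preliminaries and Models}\label{sec:prelims}

This section fixes the details of the model and states the three known
results that we use. Throughout, $n$ is sufficiently large, logarithms are
base 2, $\ell=\lceil\log n\rceil$, and $\omega$ is an integer with
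$2\le\omega\le n$.

\myparagraph{Sorting}
The input is an array of $n$ records with distinct keys, and the output is
the sorted array. Records can only be copied and compared.

\myparagraph{The Asymmetric PRAM model}
Synchronous processors with $O(1)$ registers each communicate through a
shared memory. A register or cell holds a record or an integer of $O(\log n)$
bits. A randomized algorithm can draw a uniform integer from a given range in
one step. A write issued in step $t$ occupies its processor for $\omega$
steps and is visible from step $t+\omega$ on. Every other instruction takes
one step, and we count all of these as \emph{reads}. The \emph{work} is the
number of reads plus $\omega$ times the number of writes, and the
\emph{depth} is the number of steps. Idle processors are not charged, but a
bound on the number of instructions is also taken to bound the number of
processors.

On the CRCW machine an arbitrary one of several concurrent writes to a cell
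succeeds. In lower bounds we let the lowest-numbered processor succeed. The
CREW machine forbids concurrent writes.

A \defn{pass} is a parallel loop in which each iteration makes $O(1)$ writes.
If each iteration makes at most $t$ reads, the pass has depth $O(t+\omega)$.
For lower bounds we cut time into \defn{epochs} of $\omega$ steps. A
processor issues at most one write per epoch, and no write is visible in the
epoch in which it is issued.

\myparagraph{Known results}
\begin{enumerate}\itemsep=0pt
\item[(K1)] Prefix sums of $m$ integers of $O(\log m)$ bits can be computed
on an ordinary CRCW PRAM with $O(m)$ operations in $O(\log m/\log\log m)$
steps~\cite{CV89}.
\item[(K2)] A randomized algorithm that always sorts correctly and makes at
most $p\ge n$ comparisons per round needs $\Omega(\log n/\log(1+p/n))$
expected rounds on a random input~\cite{AA88}.
\item[(K3)] There is a constant $c$ such that any circuit of unbounded fan-in
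AND, OR and NOT gates, with depth $h$ and size $S\ge n$, that agrees with the
parity of $n$ bits on at least $2/3$ of the inputs satisfies
$(c\log S)^h\ge\sqrt n/c$~\cite{Raz87,Smo87}.
\end{enumerate}

\section{Randomized Sorting}\label{sec:rand}

In this section we show that the optimal depth for sorting with $O(n\log n)$
reads and $O(n)$ writes is $\Theta(\Delta)$.

\subsection{Sample Sort}

We keep the outline of the sample sort in~\cite{BFGGS15}, including placement
by random probing~\cite{RR89}. We change its parts so that the long chains of
dependent steps consist mostly of reads. Three subroutines are needed.

\begin{lemma}\label{lem:prefix}
Prefix sums of $m\ge4$ bits can be computed with $O(m\log m)$ reads, $O(m)$
writes and depth $O(\log m+\omega+\omega\log m/\log(\omega+\log m))$.
\end{lemma}
\begin{proof}
If $\omega\le\log m$, use (K1) and charge every operation as a write.
Otherwise compute the subtree sums of a complete binary tree over the bits,
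$\lfloor\log\omega\rfloor$ levels per pass. In a pass, each node on the new
levels adds up its at most $\omega$ descendants on the last level finished
by the previous pass. Each level costs $O(m)$ reads and each node is written
once. There are $O(1+\log m/\log\omega)$ passes of depth $O(\omega)$. In a
last pass, every position adds up the $O(\log m)$ nodes that cover its prefix.
\end{proof}

\begin{lemma}\label{lem:short}
Let $c$ be a constant. Suppose an array of $m$ records is divided into
segments of length at most $\ell^c$, and every position knows the ends of its
segment. Then all segments can be sorted with $O(m\ell)$ reads, $O(m)$ writes
and depth $O(\ell+\omega)$.
\end{lemma}
\begin{proof}
Use $\lceil\sqrt\ell\,\rceil$-way mergesort, which has $O(1)$ levels. A level
is one pass. Each record does a binary search in every run it is being merged
with, adds up the ranks, and writes itself to its new position in a second
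array. This takes $O(\sqrt\ell\log\ell)$ reads per record.
\end{proof}

The third subroutine is a version of Reischuk's recursive sample
sort~\cite{Rei85}. It wastes writes, and we apply it only to small sets.

\begin{lemma}\label{lem:waste}
Any $m\le n$ records can be sorted with $O(m\ell^6)$ reads and writes and
depth $O(\Delta)$, w.h.p.\ in $n$.
\end{lemma}
\begin{proof}
We maintain a division of the array into segments, each holding smaller keys
than the next. Initially there is one segment. Each position of the array
owns $O(\ell^4)$ processors and cells, which serve the segment that contains
it. In one level, every segment of length $s>\ell^8$ is split as follows. Let
$r=\lfloor\sqrt s\rfloor$ and $u=r\ell^2\le s^{3/4}$.

Draw $r$ splitters from the segment, uniformly and with replacement. Sort
them by comparing all pairs, breaking ties by the order of the draws, and
applying Lemma~\ref{lem:prefix} to the matrix of outcomes. Each record then
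finds its bucket by a binary search. If a bucket has more than $u$ records,
then the draws missed $u$ records that are consecutive in sorted order. This
has probability at most $se^{-ur/s}\le se^{-\ell^2/2}$.

Give each bucket a cleared array of $2u\ell^2$ cells. Using $\ell^2$
processors, each record writes its index into $\ell^2$ random cells of its
bucket's array. The other records choose at most half of the cells. So, except
with probability $2^{-\ell^2}$, the record chooses some cell that no other
record chooses. Its processors read their cells back, and those that find its
index select one such cell by a concurrent write. Prefix sums over the
selected cells give every record its new position and the ends of its bucket.
The buckets become the new segments.

The arrays of a segment have $O(s\ell^4)$ cells in total, so a level costs
$O(m\ell^5)$ reads and writes. Let $s_i=n^{(3/4)^i}$. After $i$ levels, w.h.p.\
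all segments have length at most $\max\{s_i,\ell^8\}$. After $O(\log\ell)$
levels we can therefore finish with Lemma~\ref{lem:short}.

The level that starts with the bound $s_i$ has depth
\[
O\left(\log s_i+\omega+\frac{\omega\log s_i}{\log(\omega+\log s_i)}\right).
\]
The first two terms sum to $O(\ell+\omega\log\ell)$. If
$\log s_i\ge\sqrt\ell$, the denominator in the third term is at least
$\frac12\log(\omega+\ell)$, so these levels contribute
$O(\omega\ell/\log(\omega+\ell))$. The other levels contribute
$O(\omega\sqrt\ell/\log\omega)$, which is within the same bound.
\end{proof}

\begin{algorithm}[t]
\caption{\textsc{Optimal-Depth Sample Sort}}\label{alg:sample}
\textbf{Input:} An array of $n$ records
\begin{algorithmic}[1]
\State Sample each record independently with probability $\ell^{-6}$. Pack
the sample and sort it by Lemma~\ref{lem:waste}.
\State Take every $\ell^2$-th sample as a splitter. Give each bucket a
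cleared array of $16\ell^8$ cells.
\State Each record finds its bucket by binary search and writes down the
bucket number.
\State Repeat $\lceil6\log\ell\rceil$ times: each unplaced record picks a
random cell of its bucket's array and, if the cell is empty, writes its index
there. If that write succeeds, it marks itself as placed.
\State Pack the placed records and sort each bucket by Lemma~\ref{lem:short}.
\State Pack the unplaced records and sort them by Lemma~\ref{lem:waste}.
\State Merge the two sorted arrays, with one binary search per record.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:sample} is the complete sort. All packing uses
Lemma~\ref{lem:prefix} on arrays of length $O(n)$, which takes $O(n\ell)$
reads, $O(n)$ writes and $O(\Delta)$ depth. We go through the remaining costs
in order.

The sample has at most $2n/\ell^6$ records w.h.p., so sorting it in step~1
takes $O(n)$ reads and writes and $O(\Delta)$ depth. It follows that step~2
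clears $O(n)$ cells. By a Chernoff bound, w.h.p.\ every $2\ell^8$ records that
are consecutive in sorted order include more than $\ell^2$ samples. Hence
every bucket has fewer than $2\ell^8$ records. Steps~3 and~7 are passes with
$O(\ell)$ reads per record.

Consider a round of step~4 that starts with $z$ unplaced records, and reveal
their choices one at a time. Call a choice \emph{bad} if the cell is occupied
or has already been chosen in this round. Each choice is bad with conditional
probability at most $1/8$. Whichever writes succeed, the number of records
left unplaced equals the number of bad choices. By a Chernoff bound this
number is at most $\max\{z/2,\ell^2\}$, except with probability
$e^{-\Omega(\ell^2)}$. Thus step~4 makes $O(n)$ writes and $O(n\log\ell)$
reads, in depth $O(\omega\log\ell)$, and it leaves at most $n/\ell^6$ records
unplaced. Sorting these in step~6 costs no more than the bound for step~1.
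Sorting the buckets in step~5 takes $O(n\ell)$ reads, $O(n)$ writes and
$O(\ell+\omega)$ depth. We have proved the following.

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:sample} sorts $n$ records on the Asymmetric CRCW PRAM with
$O(n\log n)$ reads, $O(n)$ writes and depth $O(\Delta)$, w.h.p.
\end{theorem}

The proof does not use the assumption $\omega\le n$.

\subsection{Lower Bounds}

We show that each of the three terms of $\Delta$ is necessary. Here an
algorithm is a randomized CRCW algorithm that, on every input, \emph{succeeds}
with probability at least $2/3$, meaning that it sorts within the stated
bounds. We write $D$ for its depth.

\begin{lemma}\label{lem:lb1}
An algorithm with $O(n\log n)$ comparisons has $D=\Omega(\log n)$.
\end{lemma}
\begin{proof}
Let $Cn\log n$ bound the number of comparisons, with $C\ge1$, and suppose
$y=(\log n)/D\ge1$. Split the steps into at most $2D$ rounds of at most
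$\lceil Cyn\rceil$ comparisons each. Check the output in one more round, and
restart if it is wrong or a bound is exceeded. The expected number of rounds
is $O(D)$. By (K2), $y=O(\log(2+Cy))$, so $y=O(1)$.
\end{proof}

The second bound adapts the simulation of PRAMs by circuits~\cite{SV84}, so
that a whole epoch costs constant circuit depth.

\begin{lemma}\label{lem:lb2}
An algorithm with $n^{O(1)}$ processors has
$D=\Omega(\omega\log n/\log(\omega+\log n))$.
\end{lemma}
\begin{proof}
We may assume $\omega\le D\le\omega\log n$. Given bits $b_1,\dots,b_n$, sort
the keys $(b_i,i)$. Fix the random choices so that the algorithm succeeds on
at least $2/3$ of the bit vectors. There are $n^{O(1)}$ processor states,
cells and cell values. We build a circuit with a wire for every statement
``processor $i$ is in state $s$ in step $t$'' and ``cell $c$ holds $v$ in step
$t$.''

Suppose the wires for the earlier epochs are available. The value of a cell
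in a step of the current epoch is determined by the input and by writes issued
in earlier epochs. Finding the latest visible write, and the lowest-numbered
processor among ties, takes constant depth and polynomial size. The state of a
processor in a step of the current epoch is determined by its state in the
last step of the previous epoch and by the at most $\omega$ values it has read
since. So each state wire is an OR of $n^{O(\omega)}$ ANDs of wires that we
already have.

The position of the first key with $b_i=1$ in the output gives the parity of
the bits in constant depth. The whole circuit has depth $h=O(D/\omega)$ and
size $n^{O(\omega)}$. By (K3), $h=\Omega(\log n/\log(\omega\log n))$, and
$\log(\omega\log n)\le2\log(\omega+\log n)$.
\end{proof}

The last term matters only for very large $\omega$. It arises because a
processor that makes many comparisons can report only one word per epoch. The
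proof is a compression argument, in the spirit of those for random oracles
with auxiliary input~\cite{Unr07}.

\begin{lemma}\label{lem:lb3}
An algorithm with at most $P=n\log^{O(1)}n$ processors and at most $P$
comparisons has $D=\Omega(\omega\log\log n)$.
\end{lemma}
\begin{proof}
Assume $P\ge n$. Let the keys be independent and uniform in $[0,1)$, and fix
the random choices so that the algorithm succeeds with probability at least
$2/3$ over the keys. Let $\mu$ be the least power of two with
$\mu\ge(P\ell^2/n)^2$. Let $J$ be the largest integer with $\mu^{6^J}\le n$, so
$J=\Theta(\log\log n)$. We show that $D\le J\omega$ is impossible.

For $0\le j\le J$ put $m_j=\mu^{6^{J-j}}$, and cut $[0,1)$ into $2^\ell/m_j$
equal \emph{$j$-intervals}. These partitions are nested. W.h.p.\ every
$j$-interval contains at most $2m_j$ keys. Let $Z_j$ list the $j$-interval of
every key. Let the \emph{transcript} $\Pi_j$ list the writes issued in the
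first $j$ epochs, giving for each its processor, step, address and value. A
record is named by its input index, so a write takes $O(\log n)$ bits. Given
$\Pi_j$, the behavior of a processor up to the end of epoch $j+1$ depends only
on the outcomes of its own comparisons.

We claim that there are sets $C_j(z)$ of at most $2^{n/\sqrt{m_j}}$
transcripts such that
\[
\Pr[\text{the algorithm succeeds and }\Pi_j\notin C_j(Z_j)]\le j/n .
\]
For $j=0$ the transcript is empty. For the inductive step write $m=m_{j+1}$.
Then $m_j=m^6\le n$, and each $j$-interval consists of $m^5$ of the
$(j+1)$-intervals.

Condition on $Z_j=z$ only, and fix any $\Pi\in C_j(z)$. Run each processor on
the actual keys as if the transcript were $\Pi$. Stop it at the end of epoch
$j+1$ or after $m$ comparisons, whichever comes first. Starting with
$S=\emptyset$, go through the processors in order. If a processor compares two
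keys outside $S$ that lie in the same $(j+1)$-interval, \emph{select} it and
add to $S$ all the keys it compares, of which there are at most $2m$.

Let $h=\lceil12P/m^3\rceil$. To bound the probability that a given set of $h$
processors are the first $h$ selected, run just these processors in order,
revealing each key when it is first compared. A newly revealed key falls into
a uniformly random one of $m^5$ subintervals of its $j$-interval. So each of
these processors reveals two keys in the same $(j+1)$-interval with
conditional probability at most $\binom{2m}{2}m^{-5}\le2m^{-3}$. The
probability that at least $h$ processors are selected is thus at most
$\binom Ph(2m^{-3})^h\le2^{-h}$. As $|C_j(z)|\le2^{n/m^3}$ and $m^3\le\sqrt n$,
w.h.p.\ we have $|S|\le2mh$ for all $\Pi\in C_j(z)$ simultaneously.

Suppose that these high-probability events hold, the algorithm succeeds, and
$\Pi_j\in C_j(Z_j)$. Take the set $S$ for $\Pi=\Pi_j$. Call a processor
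\emph{heavy} if it makes more than $m$ comparisons in the actual run. There are
at most $P/m$ heavy processors. Given $Z_{j+1}$, we describe $\Pi_{j+1}$ by
\begin{enumerate}\itemsep=0pt
\item[(i)] the index of $\Pi_j$ in $C_j(Z_j)$,
\item[(ii)] the heavy processors and their writes in epoch $j+1$, and
\item[(iii)] the order of the keys within each $(j+1)$-interval that contains
a key of $S$.
\end{enumerate}
This suffices, because up to the end of epoch $j+1$ each comparison of a
processor that is not heavy either involves two different $(j+1)$-intervals or
involves a key of $S$. The description has
\[
O\left(n/m^3+(P/m)\log n+m^2h\log n\right)=O\left((P/m)\log n\right)
\]
bits, which is at most $n/\sqrt m$ by the choice of $\mu$. Let
$C_{j+1}(Z_{j+1})$ be the set of transcripts with such a description. This
proves the claim.

If $D\le J\omega$, then $\Pi_J$ determines the output. Given $Z_J$, the keys
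within each interval are in uniformly random order. There are at most $n/2$
intervals and $a!\ge2^{a-1}$, so there are at least $2^{n/2}$ equally likely
orders. The success probability is at most $J/n+2^{n/\sqrt\mu-n/2}=o(1)$, a
contradiction.
\end{proof}

The three lemmas combine to match Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For $2\le\omega\le n$, every randomized algorithm that sorts on the Asymmetric
CRCW PRAM with $O(n\log n)$ reads and writes, and succeeds with probability at
least $2/3$, has depth $\Omega(\Delta)$.
\end{theorem}

\section{Deterministic Sorting}\label{sec:det}

In this section we show that a deterministic sort with linear writes and
near-linear reads needs depth close to $\log^2n$. We then give an algorithm
that nearly meets this bound.

\subsection{A Trade-off Between Writes and Depth}

We work in a stronger model, with $p$ processors and $T$ steps. In a step, a
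processor compares any two distinct input keys, makes an \defn{announcement},
or does nothing. An announcement makes public, from the next step on, the
name of the processor, the step, and the outcomes of all comparisons that the
processor has made. A processor's action is an arbitrary function of its own
outcomes and the earlier announcements. In particular, it may draw conclusions
from the silence of other processors. At the end, the announcements must
determine the sorted order.

A deterministic PRAM algorithm with depth $T$ and at most $W$ writes gives
such an algorithm with at most $W$ announcements. We make an announcement
whenever a write is issued. By induction on the steps, the contents of the
shared memory, with records named by their input indices, are then a function
of the earlier announcements.

Fix an algorithm in this model. We may assume $p\ge n$ and $n\le W\le pT$. Let
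\[
Q=\lceil p/n\rceil\,T\ell,\qquad k=\lceil\log(32Q^4)\rceil ,
\]
and divide the steps into \defn{phases} of $\tau$ steps, for an integer
$1\le\tau\le Q$ chosen later.

Like the classical sorting adversary~\cite{AK81}, ours moves keys down a tree
and must move them far before the order is determined. To limit this movement
it gives each key a short random color in every phase. A processor touches
few keys in a phase, so on its own it is unlikely to find two with the same
color. A key whose color has become public is moved below the keys that
shared the color, which makes it useless for splitting them further. The
difficulty is that the set of processors that announce depends on the colors.
We handle this by a union bound over all such sets.

\myparagraph{Labels}
A \emph{stamp} is a pair $(t,r)$ with $1\le t\le T$ and $0\le r\le\ell$.
Stamps are ordered lexicographically. A \emph{color} is a string of $2k$ bits.
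Each key has a \defn{label}, which is a sequence of entries (stamp, color) and
is initially empty. To \defn{refresh} a key with a stamp, we append that stamp
and a new independent uniformly random color. The adversary uses stamps in
increasing order, and all refreshes with the same stamp are simultaneous. The
last color in a label is \defn{live}, and the earlier ones are \emph{dead}.

Two labels are compared by a left-to-right \defn{scan} that stops at the first
difference. For each entry the scan compares the stamps, and then compares the
colors bit by bit. A missing entry has stamp $+\infty$.

If one label is smaller than another, it stays smaller after any later
refreshes. Indeed, either the first difference lies in entries that both
labels already have, or the larger label has ended there. In the second case
any stamp that it receives later exceeds the stamp in the smaller label. So
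the answers given by comparing labels are always consistent with a total
order of the keys.

\myparagraph{The adversary}
To \defn{audit} a processor in step $t$, we rederive in order the outcomes of
all its comparisons before step $t$. For each comparison we scan the two
labels as they stood when it was answered. The color bits looked at by these
scans become \defn{inspected}. Every key is refreshed at the start of a phase,
so comparisons from earlier phases involve only dead colors.

A key is \defn{flagged} if more than $k$ bits of its live color have been
inspected. The inspected bits of a color form a prefix. Hence for an unflagged
key the last $k$ bits of the live color, which we call its \defn{guard}, are
all uninspected.

\begin{algorithm}[t]
\caption{\textsc{Adversary} (step $t$)}\label{alg:adv}
\begin{algorithmic}[1]
\If{step $t$ starts a phase}
  \State Refresh all keys with stamp $(t,0)$.
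\EndIf
\For{$r\gets1$ to $\ell$}
  \For{$i\gets1$ to $p$}
    \If{$r=1$ and processor $i$ announces in step $t$}
      \State Audit $i$. \Comment{write event}
    \ElsIf{in step $t$ processor $i$ compares two unflagged keys with equal labels}
      \State Audit $i$, ending with a scan of these two labels. \Comment{tie event}
    \EndIf
  \EndFor
  \State Refresh all flagged keys with stamp $(t,r)$.
\EndFor
\State Answer the comparisons of step $t$ by comparing labels.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:adv} gives the adversary. The last scan of a tie event
inspects both live colors in full, so it flags both keys. The adversary
\emph{fails}, and stops, if it has to answer a comparison between equal labels
or if it completes its $W$-th tie event. Until then its answers agree with a
real input, so there are at most $W$ write events. A run therefore has at most
$2W$ events.

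Call a bit position in a scan of an audit \defn{fresh} if at least one of the
two bits compared there is live and has not been inspected before.

\begin{lemma}\label{lem:adv}
With positive probability the adversary does not fail and its audits meet
fewer than $F=8W(\tau+k)$ fresh positions in total.
\end{lemma}
\begin{proof}
Suppose a comparison of step $t$ is between equal labels at the start of round
$r$. Then at least one of its keys is flagged by the end of the inner loop.
The labels stay equal only if both keys are refreshed and receive the same
color, which has conditional probability at most $2^{-2k}$. Labels that differ
never become equal. So the first kind of failure has probability at most
$pT\,2^{-2k\ell}\le nQ\,2^{-k-\ell}\le1/32$.

For the other bounds, name an event by $t$, $r$, $i$ and its type. There are
at most $2pT\ell\le2nQ$ names. Since $n\le W\le nQ$, the number of sets of at
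most $2W$ names is at most $(enQ/W)^{2W}\le(eQ)^{2W}$.

Fix such a set $E$. The \emph{replay} of $E$ follows Algorithm~\ref{alg:adv},
using the same random color for each pair of a key and a stamp. However, it
performs exactly the audits listed in $E$, and it omits the last line. To
audit a processor it simulates that processor from step~1. It obtains the
outcomes from the scans, and it obtains the earlier announcements from its
audits of the earlier write events in $E$. It aborts if an audit meets an
earlier comparison between equal labels, or if the condition for the listed
event turns out to be false. If $E$ is the set of events of the real run, then
by induction the replay agrees with the real run through all of these events.

The replay never simulates the other processors. It looks at a live color
only through the scans of its audits, and we let it see a color in full when
the color dies. Therefore, \emph{conditioned on everything the replay has seen,
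the uninspected bits of the live colors are independent and uniform.}

Consider a tie event of $E$, and condition on what the replay has seen before
it. The comparisons of the audited processor in the current phase, including
step $t$, name at most $2\tau$ keys. Imagine revealing the whole live color of
each of these keys when it is first named. Which key is named next is
determined by what has been revealed so far. If a newly named key was
unflagged when the audit began, its guard is uniform and independent of all of
that. The replay passes this event only if two such keys have the same guard.
This has probability at most $\binom{2\tau}{2}2^{-k}\le2Q^22^{-k}$.
Multiplying over $W$ tie events and summing over $E$, the second kind of
failure has probability at most
\[
(eQ)^{2W}\left(2Q^22^{-k}\right)^W\le2^{-W}.
\]

Finally, at each fresh position of the replay the two bits differ with
conditional probability $1/2$, and a difference ends the scan. At most $\tau$
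scans of an audit involve live colors, so at most $2W\tau\le F/4$ fresh
positions show a difference. By Hoeffding's inequality, the replay meets $F$
fresh positions with probability at most $e^{-F/8}\le2^{-kW}$. Summing over
$E$, the real run does so with probability at most
$(e^2Q^22^{-k})^W\le2^{-W}$. The three bounds add up to less than~1.
\end{proof}

\begin{theorem}\label{thm:tradeoff}
If a deterministic algorithm sorts $n$ records on the Asymmetric CRCW PRAM
with $p\ge n$ processors, depth $T$ and at most $W\ge n$ writes, then
\[
W\cdot(T+\log n)=\Omega\left(\frac{n\log^2n}{\log\left((p/n)\,T\log n\right)}\right).
\]
\end{theorem}
\begin{proof}
Take a run as in Lemma~\ref{lem:adv}. A flagged key is refreshed only after
more than $k$ bits of its live color have been inspected, and a fresh position
inspects at most two new bits. So there are at most $2F/k$ such refreshes.
The final labels thus have at most $n\lceil T/\tau\rceil+2F/k$ entries in total.

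The final labels are all distinct. Otherwise two different orders would agree
with all the answers, and the algorithm would produce the same output for
both. There are at most $T(\ell+1)2^{2k}<2^{3k}$ possible entries, so at most
$2^{3kj}$ labels have $j$ or fewer entries. Hence at least $n/2$ keys have
more than $\log(n/2)/(3k)$ entries. Comparing the two counts,
\[
kn\lceil T/\tau\rceil+16W(\tau+k)\ \ge\ \tfrac16\,n\log(n/2).
\]
Choose $\tau=\lceil\sqrt{knT/W}\,\rceil$. This is at most $Q$, because
$W\ge n$ and $k,T\le Q$. The left side is then at most $17\sqrt{knTW}+33kW$.
So either $WT=\Omega(n\log^2n/k)$ or $W=\Omega(n\log n/k)$. Since
$k=O(\log Q)$, the theorem follows in both cases.
\end{proof}

\begin{corollary}\label{cor:no}
A deterministic sort with $n\log^{O(1)}n$ reads and $O(n)$ writes has depth
$\Omega(\log^2n/\log\log n)$. In particular, its depth is not
$O(\omega\log n)$ if $\omega=o(\log n/\log\log n)$, and it is not $O(\Delta)$
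if $\omega=o(\log n)$.
\end{corollary}
\begin{proof}
If $T\le\log^2n$, then the denominator in Theorem~\ref{thm:tradeoff} is
$O(\log\log n)$.
\end{proof}

\subsection{Mergesort}

We now give a $d$-way mergesort that never moves a record before the final
pass. It records each merge in packed form, with a few bits per record, and
finds a record by tracing it back through the merges. Fast tracing is the
\emph{ball-inheritance} problem of Chan, Larsen and
P\u{a}tra\c{s}cu~\cite{CLP11}, which goes back to Chazelle~\cite{Cha88}, and
we use their scheme of skip pointers. Our task is to build this structure in
parallel during the sort, with each word written once. The merges use regular
sampling~\cite{SS92}.

Let $d$ be a power of two with $2\le d\le n$, and let
\[
H=\lceil\log_dn\rceil,\qquad \kappa=1+\frac{\log\ell}{\log d}.
\]
For $0\le h\le H$, cut the input into \emph{runs} of $d^h$ positions, the last
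of which may be shorter. Let $A_h$ be the array obtained by sorting each run.
Then $A_0$ is the input and $A_H$ is the output. The arrays between them are
not stored.

\myparagraph{Link tables}
For $g<h$, the \defn{link table} $L(h,g)$ maps a position of $A_h$ to the
position of the same record in $A_g$. Let $K=d^{h-g}$. Each run of $A_h$ is
the merge of at most $K$ \emph{subruns} of $A_g$. Cut each run into
\emph{blocks} of $K\ell$ positions, the last of which may be shorter.

For each block and each subrun $j$, the table holds a \defn{base} $a_j$ with
the following property: every record of the block that comes from subrun $j$
has its index in that subrun (counted from 0) in $[a_j,a_j+2K\ell)$. The bases
of the first block of a run are 0 and are not stored, so at most $n/\ell$
bases are stored. For each position, the table holds an \emph{entry} consisting
of $j$ and the offset from $a_j$. An entry has $b=\Theta(\log(K\ell))=O(\ell)$
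bits, and we pack each \emph{group} of $\lceil\ell/b\rceil$ consecutive
entries into $O(1)$ words. The table has $O(n\log(K\ell)/\ell)$ words, and a
lookup takes $O(1)$ reads.

We build $L(h,h-d^i)$ for every $1\le h\le H$ and every $i\ge0$ such that
$d^i$ divides $h$. We do so in order of increasing $h$, and for each $h$ in
order of increasing $i$.

\begin{lemma}\label{lem:tables}
There are at most $2H$ tables, with $O(\kappa n)$ words in total. Once
$L(h,h-1)$ has been built, a record of $A_h$ can be accessed, given its
position, with $O(d\kappa)$ reads.
\end{lemma}
\begin{proof}
For each $i$ there are at most $H/d^i$ tables. As $H\log d=O(\ell)$, they have
\[
O\left(\frac{H}{d^i}\cdot\frac{n(d^i\log d+\log\ell)}{\ell}\right)
=O\left(n+\frac{n\log\ell}{d^i\log d}\right)
\]
words. There are at most $1+\log_dH\le\kappa$ values of $i$, and summing over
them gives the first claim. To access a record, first apply $L(h,h-1)$. Then
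repeatedly apply the table that decrements the lowest nonzero base-$d$ digit
of the current level, until level~0 is reached. There are at most $\kappa$
digits, and each needs fewer than $d$ lookups.
\end{proof}

\begin{lemma}\label{lem:build}
Each table can be built in at most three passes without concurrent writes.
Each iteration makes $O(d^3\kappa^2\ell\log d)$ reads. In total the passes
make $O(d^3\kappa^3n\log^2d)$ reads, and $O(n/\ell)$ writes besides the table
itself.
\end{lemma}
\begin{proof}
First consider $L(h,h-1)$. Its blocks have length $G=d\ell$, and
$\log G=\kappa\log d$. In each subrun, call the records with indices
$G-1,2G-1,\dots$ \emph{samples}. There are at most $n/G$ samples in all.

In the first pass, each sample does a binary search in each of the other
subruns of its run, using $O(d\ell)$ accesses to $A_{h-1}$. It then writes
down its position in $A_h$.

The second pass has one iteration for each stored base. A binary search among
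the positions just written finds the number $c$ of samples of subrun $j$ that
precede the block, and we set $a_j=cG$. At least $a_j$ and fewer than $a_j+G$
records of the subrun precede the block. Call the part of subrun $j$ with
indices in $[a_j,a_j+2G)$ its \emph{window}. The records before the window
precede the block, and the records after the window follow the block. The
same holds for a first block with $a_j=0$. So the bases are valid.

The third pass has one iteration for each group of entries, and it computes
these entries one after another. Consider position $v$ of a run, counted
from~0, and the windows of its block. The record at this position is the one
that has exactly $v-\sum_ja_j$ smaller records in the union of the windows. We
look for it by a binary search in each window in turn. To evaluate a
candidate, we count the smaller records with one binary search per window.
This uses $O(1)$ registers and $O(d^2\log^2G)$ accesses per entry. A group has
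$O(\ell/\log G)$ entries, so an iteration makes $O(d^2\ell\log G)$ accesses.
Multiplying by the cost $O(d\kappa)$ of an access gives both bounds on reads.

Now consider $L(h,g)$ with $g=h-d^i$ and $i\ge1$. In one pass, set each stored
base $a_j$ to the number of records of subrun $j$ that are smaller than the
first record of the block. This takes one access to $A_h$ and $O(\ell)$
accesses to $A_g$ per base. In a second pass, compute each entry by composing
the $d$ existing tables that lead from level $h$ to level $g$ in jumps of
$d^{i-1}$, and subtracting the base. These passes make $O(d\kappa\ell)$ reads
per iteration and $O(d\kappa n)$ reads in total.

In every pass, different iterations write to different cells.
\end{proof}

A final pass accesses each position of $A_H$ and writes the output. Summing
Lemma~\ref{lem:build} over the $O(H)$ tables, and using $H\log d=O(\log n)$,
gives the following.

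\begin{theorem}\label{thm:merge}
For every power of two $2\le d\le n$, there is a deterministic algorithm that
sorts $n$ records on the Asymmetric CREW PRAM with $O(\kappa n)$ writes,
$O(d^3\kappa^3n\log n\log d)$ reads and depth
$O(d^3\kappa^2\log^2n+\omega\log_dn)$.
\end{theorem}

\begin{corollary}\label{cor:merge}
Fix $\varepsilon>0$. Deterministic sorting on the Asymmetric CREW PRAM is
possible with
\begin{enumerate}\itemsep=0pt
\item[(a)] $O(n\log\log n)$ writes, $O(n\log n\,(\log\log n)^3)$ reads and
depth $O((\log n\log\log n)^2+\omega\log n)$;
\item[(b)] $O(n)$ writes, $O(n\log^{1+\varepsilon}n)$ reads and depth
$O(\log^{2+\varepsilon}n+\omega\log n/\log\log n)$;
\item[(c)] $O(n)$ writes, $O(\omega n)$ work and depth
$O(\omega\log n/\log\omega)$, provided $\omega\ge\log^{1+\varepsilon}n$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (a) take $d=2$. For (b) take $d=\Theta(\ell^{\varepsilon/4})$, so that
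$\kappa=O(1)$. For (c) take $d=\Theta((\omega/\ell)^{1/4})$. Then
$\log d=\Theta(\log\omega)$, $\kappa=O(1)$ and $d^3\ell\log d=O(\omega)$.
\end{proof}

For constant $\omega$, part~(a) is within a factor of $O((\log\log n)^4)$ of
the trade-off in Theorem~\ref{thm:tradeoff}. For $\omega\le\log n$, part~(b)
shows that the exponent~2 in Corollary~\ref{cor:no} is correct. In part~(c)
the work is optimal because the output takes $n$ writes, and the depth is
optimal by Lemma~\ref{lem:lb2}. Part~(c) also shows that the term
$\omega\log\log n$ in $\Delta$ is due to the limit on reads.

\section{Conclusion}

We have determined the depth of sorting on the Asymmetric CRCW PRAM with
$O(n\log n)$ reads and $O(n)$ writes, for every write cost $2\le\omega\le n$.
We have also shown that these bounds, and the weaker ones of~\cite{BFGGS15},
require randomization when $\omega$ is small. Once
$\omega\ge\log^{1+\varepsilon}n$, optimal work and depth need neither
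randomization nor concurrent writes.

Some gaps remain. For small $\omega$, the deterministic depth with linear
writes and near-linear reads lies between $\Omega(\log^2n/\log\log n)$ and
$O(\log^{2+\varepsilon}n)$. Our deterministic algorithm makes more than
$O(n\log n)$ reads, and we do not know whether $O(n\log n)$ reads and $O(n)$
writes allow polylogarithmic depth without randomization. We have not studied
randomized algorithms with exclusive writes for small $\omega$.

\end{document}
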